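\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newcommand{\F}{\mathcal{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\W}{\mathsf{W}}

\begin{document}

\title{Length-bounded cuts in linear time\\ without a tree decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Dvořák and Knop that a
minimum $L$-bounded cut in an $n$-vertex graph of tree-width $k$ can be found in
time $O((L^{k^2})^2\cdot 2^{k^2}\cdot n)$. The earlier proofs start from a tree
decomposition, and computing one within this time is much harder than everything
else in them. Our algorithm needs no decomposition. It starts with one cost
table per edge and repeatedly merges more than $3^b$ tables that share only $b$
vertices with the remaining ones.

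We also give a short proof of their second result, the $\W[1]$-hardness of the
problem parameterized by path-width.

\medskip\noindent{\bf Keywords:} length bounded cuts, parameterized algorithms,
tree-width, $\W[1]$-hardness
\end{abstract}

\section{Introduction}

A cut in the classical sense of Ford and Fulkerson~\cite{FF} has to meet every
path between two terminals. Adámek and Koubek~\cite{AK} started the study of the
variant in which only short paths matter.

\paragraph{Length bounded cuts}
Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges, let $s\neq t$
be two of its vertices and let $L$ be a positive integer. An \emph{$L$-cut} is a
set of edges that meets every $s$--$t$ path with at most $L$ edges.

\medskip
\begin{tabular}{lp{9cm}}
PROBLEM: & {\sc Minimum Length Bounded Cut} (MLBC)\\
{\it Instance}: & a graph $G$, terminals $s,t$ and a positive integer $L$\\
Goal: & find an $L$-cut with as few edges as possible
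\end{tabular}
\medskip

Baier et al.~\cite{Baier} showed that MLBC is $\NP$-hard already for $L=4$.
Golovach and Thilikos~\cite{GT} gave an $\FPT$ algorithm with $L$ and the size
of the cut as parameters. Dvořák and Knop~\cite{DK} gave one with $L$ and the
tree-width as parameters. They pass to a multi-cut problem and keep a distance
bound for each pair of vertices in a bag. They also proved $\W[1]$-hardness for
path-width alone, which was strengthened by Bentert, Heeger and Knop~\cite{BHK}.

The simplest earlier proof of the algorithmic result that we know of is due to
Kolman~\cite{Kolman}. He rewrites MLBC as a vertex labeling problem and runs
Freuder's constraint satisfaction algorithm~\cite{Freuder} on a given tree
decomposition.

\paragraph{Our Contribution}
We give a new proof of the main theorem of~\cite{DK}. The algorithm is
deterministic, and its input is only $G$, $s$, $t$ and $L$.

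\begin{theorem}[Dvořák and Knop~\cite{DK}]\label{thm:main}
On graphs of tree-width $k$, MLBC can be solved in time
$O((L^{k^2})^2\cdot 2^{k^2}\cdot n)$.
\end{theorem}

We derive it from the following bound. Branch-width is defined in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:bw}
On graphs of branch-width at most $w$, where $w\ge2$, MLBC can be solved in time
$(4^{w^2}+L^{4w})\cdot w^{O(w)}\cdot(n+m)$, without knowing $w$.
\end{theorem}

Section~\ref{sec:hard}, which the algorithm does not use, reproves two hardness
results with a single gadget.

\begin{theorem}[\cite{DK,BHK}]\label{thm:hard}
MLBC is $\W[1]$-hard parameterized by the path-width, and also parameterized by
the feedback vertex number.
\end{theorem}

\paragraph{With versus without a decomposition}
To turn the earlier arguments into Theorem~\ref{thm:main} as stated, one has to
find a tree decomposition within the claimed time. The bound $2^{O(k^3)}n$ of
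Bodlaender's exact algorithm~\cite{Bod} is too large for this. One can use the
approximation algorithm of Bodlaender et al.~\cite{BDDFLP}, a paper of some
sixty pages, or the shorter one of Korhonen~\cite{Kor21}. The latter combines
the compression technique of~\cite{Bod}, an amortized scheme of local
improvements, and a dynamic program that is maintained while the decomposition
changes.

We keep Kolman's labeling. We replace all of this machinery, together with
Freuder's theorem, by one merging rule and the four lemmas of
Section~\ref{sec:lemmas}. They use only counting, submodularity and exhaustive
search in small sets. So the simplification concerns the complete proof, from
the graph to the cut. If a decomposition is supplied for free, we claim no gain
over Kolman, whose argument is then shorter and gives a smaller exponent.

\paragraph{Origin of the ideas}
Merging cost tables is nonserial dynamic programming~\cite{BB}. Avoiding a
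decomposition by local reductions goes back to Arnborg et al.~\cite{ACPS}.
Lemma~\ref{lem:safe} is a special case of the fact that contracting a
\emph{titanic} set with a small boundary does not increase the
branch-width~\cite{RS10,GGRW}. Korhonen and Oum~\cite{KO},
following~\cite{Kor25}, find such sets by counting in powers of three. A local
search for mergeable sets of hyperedges appears in the dynamic data structure of
Bertram et al.~\cite{BHJK}. The branching in Lemma~\ref{lem:pieces} follows
Fomin and Villanger~\cite{FV}, and Lemma~\ref{lem:table} uses the splitting step
of Robertson and Seymour~\cite{RS13}. What we add is the combination of these
ideas into a short linear-time algorithm, in which a merge is recognized as safe
by sizes alone. We prove each of them in the form in which it is used.

\section{Preliminaries}\label{sec:prelim}

In this section we define tables, merges and hierarchies. Running times refer to
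the unit-cost RAM.

\paragraph{Tables}
A \emph{labeling} of $U\subseteq V$ is a map $x\colon U\to\{0,\dots,L+1\}$ such
that $x(s)=0$ if $s\in U$, and $x(t)=L+1$ if $t\in U$. A \emph{table} $f$ has a
\emph{scope} $V(f)\subseteq V$ and lists an integer for every labeling of its
scope. We evaluate it on labelings of larger sets by restriction. A
\emph{system} is a finite family $\F$ of tables. Its \emph{optimum} is the
minimum of $\sum_{f\in\F}f(x)$ over the labelings $x$ of $V$.

For $A\subseteq\F$, let $V(A)$ be the union of the scopes in $A$. The
\emph{boundary} of $A$ is $\partial A=V(A)\cap V(\F\setminus A)$, and we put
$\lambda(A)=|\partial A|$. For all $X,A\subseteq\F$,
\begin{align}
\lambda(X\cup A)+\lambda(A\cap X)&\le\lambda(X)+\lambda(A),\label{eq:sub}\\
\lambda(X\setminus A)+\lambda(A\setminus X)&\le\lambda(X)+\lambda(A).\label{eq:pos}
\end{align}
Indeed, every vertex is counted on the right of~\eqref{eq:sub} at least as often
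as on the left. Since complementary sets have the same boundary, \eqref{eq:pos}
is~\eqref{eq:sub} applied to the complement of $A$.

\paragraph{Merges}
To \emph{merge} $A$ means to replace its tables by one table $f_A$ with scope
$\partial A$, where
\[
f_A(x)=\min\Bigl\{\sum_{f\in A}f(y)\colon
 y\text{ is a labeling of }V(A)\text{ extending }x\Bigr\}.
\]
The vertices of $V(A)\setminus\partial A$ occur in no other table, so a merge
preserves the optimum. If we identify $f_A$ with $A$, it also preserves the
boundary of every set that contains $A$ or is disjoint from $A$.

\paragraph{Components}
For $S\subseteq V$, join two tables if their scopes share a vertex outside $S$.
The connected components of this graph on $\F$ are the \emph{$S$-components}. A
set $A$ is a union of $S$-components if and only if $\partial A\subseteq S$. In
particular, every $S$-component $P$ is also a $\partial P$-component.

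\begin{definition}
A \emph{hierarchy} of $\F$ is a rooted binary tree whose leaves are the tables
of $\F$. We identify each node with the set of leaves below it. The \emph{width}
of the hierarchy is the largest $\lambda(X)$ over its nodes $X$.
\end{definition}

The \emph{branch-width} of a graph is the least width of a hierarchy of its
edges, where the scope of an edge consists of its two ends. We need the
following elementary facts only to restate Theorem~\ref{thm:bw} in terms of
tree-width.

\begin{proposition}[see~\cite{RS10}]\label{prop:widths}
A graph of tree-width $k$ has branch-width at most $k+1$. If $k=2$, then it has
no $K_4$ minor and hence branch-width at most $2$.
\end{proposition}

We will use the following observation three times.
\begin{quote}
$(*)$ Give the tables nonnegative weights of total at least $\theta>0$. Then
every hierarchy has a node of weight at least $\theta$ that is a leaf or has
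weight less than $2\theta$.
\end{quote}
To see this, take a lowest node of weight at least $\theta$.

\section{Length Bounded Cuts as Labelings}

In this section we recall Kolman's reformulation. A labeling $x$
\emph{stretches} an edge $uv$ if $|x(u)-x(v)|>1$.

\begin{lemma}[Kolman~\cite{Kolman}]\label{lem:label}
If a labeling of $V$ stretches as few edges as possible, then the stretched
edges form a minimum $L$-cut.
\end{lemma}
\begin{proof}
Along an $s$--$t$ path the label goes from $0$ to $L+1$. If the path has at most
$L$ edges, one of them is stretched. So the stretched edges always form an
$L$-cut. Conversely, for an $L$-cut $F$, the labeling
$x(v)=\min\{\mathrm{dist}_{G-F}(s,v),\,L+1\}$ stretches only edges of $F$.\qed
\end{proof}

The \emph{initial system} has one table for each edge, with value $1$ if the
edge is stretched and $0$ otherwise. It remains to find a labeling that attains
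its optimum. If we knew a hierarchy of width $w$, we could keep merging two
sibling leaves, trying at most $(L+2)^{2w}$ labelings each time. We now show
that it is enough for such a hierarchy to exist.

\section{Merging without a decomposition}

In this section we present the algorithm. Fix $w\ge2$ and put $p=4^{w+1}$. All
scopes in the system $\F$ will have at most $w$ vertices. We call $\F$
\emph{narrow} if it has a hierarchy of width at most $w$. This hierarchy appears
only in the analysis.

\begin{definition}
A set $A\subseteq\F$ is \emph{heavy} if $|A|>3^{\lambda(A)}$ and
$\lambda(A)\le w$. It is \emph{tight} if it is heavy and has no heavy subset $Y$
with $\lambda(Y)<\lambda(A)$.
\end{definition}

The algorithm merges tight sets until at most $p$ tables are left. A heavy set
has at least two tables, so each merge makes the system smaller.

We call a computation \emph{cheap} if it takes time $4^{w^2}w^{O(w)}$. For each
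vertex we keep the list of tables containing it, and the length of this list.
Then, for a set $B$ of at most $2p$ tables, we can find $\partial B$ and the
$S$-components contained in $B$ in time polynomial in $p$. There are at most
$(2pw+1)^w$ sets $S\subseteq V(B)$ with $|S|\le w$, so trying all of them is
cheap.

\subsection{Merge Lemmas}\label{sec:lemmas}

The first lemma says that merging a tight set is never a mistake.

\begin{lemma}[Safe Merges]\label{lem:safe}
A narrow system remains narrow after a tight set $A$ is merged.
\end{lemma}
\begin{proof}
Every $Y\subseteq A$ with $|Y|\ge|A|/3$ satisfies $\lambda(Y)\ge\lambda(A)$.
Otherwise $|Y|>3^{\lambda(A)-1}\ge3^{\lambda(Y)}$, and $A$ would not be tight.

Take a hierarchy of width at most $w$. By $(*)$ and $|A|\ge2$, it has a node $Z$
with $|A|/3\le|A\cap Z|\le2|A|/3$. Insert $f_A$ as a new sibling of $Z$, delete
the leaves in $A$, remove empty nodes and suppress nodes with one child. Every
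node of the new hierarchy, apart from the leaf $A$, comes from an old node $X$
in one of two ways.
\begin{enumerate}
\item It is $X\cup A$, where $X\supseteq Z$. Then $|A\cap X|\ge|A|/3$, so
\eqref{eq:sub} gives $\lambda(X\cup A)\le\lambda(X)$.
\item It is $X\setminus A$, where $X\subseteq Z$ or $X\cap Z=\emptyset$. Then
$|A\setminus X|\ge|A|/3$, so \eqref{eq:pos} gives
$\lambda(X\setminus A)\le\lambda(X)$.
\end{enumerate}
As $\lambda(A)\le w$, the new hierarchy has width at most $w$.\qed
\end{proof}

Next we locate a heavy set. A \emph{piece} is an $S$-component with at most $p$
tables, for some $S$ with $|S|\le w$. The \emph{group} of $S$ consists of the
pieces whose boundary is exactly $S$. These are $S$-components, so they are
pairwise disjoint. The group is \emph{full} if its pieces contain more than
$3^{|S|}$ tables in total.

\begin{lemma}[Pieces]\label{lem:pieces}
A narrow system with more than $p$ tables has a full group. In any system,
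listing the pieces that contain a given table is cheap.
\end{lemma}
\begin{proof}
By $(*)$ with $\theta=4^w+1$, there is a set $X$ with $4^w<|X|\le p$ and
$\lambda(X)\le w$. Its $\partial X$-components are pieces with boundaries inside
$\partial X$. If no group were full, we would have
\[
|X|\le\sum_{S\subseteq\partial X}3^{|S|}=4^{\lambda(X)}\le4^w.
\]

To list the pieces containing $f$, start with $P=\{f\}$ and $S=\emptyset$. While
$V(P)$ has an undecided vertex, take the first one and branch: either put it in
$S$, provided $|S|<w$, or add to $P$ all tables containing it. Abandon a branch
as soon as $|P|>p$. A completed branch gives an $S$-component $P$, which we
report if $S=\partial P$. Each piece containing $f$ is reported once, by the
branch that puts exactly its boundary in $S$. A branch makes at most $pw$
decisions and is determined by the at most $w$ moments at which it enlarges $S$.
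So there are at most $(pw+1)^w$ branches, each taking time polynomial in
$p$.\qed
\end{proof}

Inside a small heavy set, a tight one is found by exhaustive search.

\begin{lemma}[Tight Sets]\label{lem:tight}
Given a heavy set $B$ with $|B|\le2p$, finding a tight subset of $B$ is cheap.
\end{lemma}
\begin{proof}
For each $S\subseteq V(B)$ with $|S|\le w$, let $B_S$ be the union of the
$S$-components contained in $B$. If $Y\subseteq B$ is heavy, then
$B_{\partial Y}\supseteq Y$ and $\lambda(B_{\partial Y})\le\lambda(Y)$, so
$B_{\partial Y}$ is heavy too. Hence some $B_S$ is heavy, and a heavy $B_S$ that
minimizes $\lambda(B_S)$ is tight.\qed
\end{proof}

It remains to carry out a merge. There are too many labelings of $V(A)$ to try
them all, so we split $A$ recursively.

\begin{lemma}[Merged Tables]\label{lem:table}
Let $A$ be a nonempty subset of a narrow system with $|A|\le2p$ and
$\lambda(A)\le3w$. Then $f_A$ can be computed in time
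$(4^{w^2}+L^{4w})\,w^{O(w)}$.
\end{lemma}
\begin{proof}
If $|A|=1$, we use the definition of $f_A$. Let $|A|\ge2$. We claim that for
some $S\subseteq V(A)$ with $|S|\le w$, the set $A$ consists of at least two
$(S\cup\partial A)$-components, each with a boundary of size at most $3w$.

Assign each vertex of $\partial A$ to one table of $A$ containing it. Let the
weight of a table be the number of vertices assigned to it, which is at most
$w$. In a hierarchy of width at most $w$, choose a node $X$ such that $A\cap X$
and $A\setminus X$ are both nonempty and of weight at most $2w$. If
$\lambda(A)\le2w$, any leaf in $A$ will do. Otherwise $(*)$ gives a node of
weight at least $w$ and less than $2w$, which has this property because
$2w<\lambda(A)\le3w$.

Put $S=\partial X\cap V(A)$. Each $(S\cup\partial A)$-component $P$ in $A$ lies
on one side of $X$, so there are at least two of them. A vertex of
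$\partial P\setminus S$ belongs to $\partial A$ but not to $\partial X$. Hence
it is assigned to a table on the same side as $P$. This gives
$\lambda(P)\le w+2w$ and proves the claim.

We find a set $S$ as in the claim by trying all candidates, and compute $f_P$
recursively for each component $P$. Let $U$ be the union of their boundaries, so
that $\partial A\subseteq U\subseteq S\cup\partial A$. Then $f_A(x)$ is the
minimum of $\sum_Pf_P(y)$ over the labelings $y$ of $U$ extending $x$. There are
fewer than $2|A|$ calls. Each makes one cheap search and goes through at most
$(L+2)^{4w}\le3^{4w}L^{4w}$ labelings.\qed
\end{proof}

\subsection{Proofs of Theorems}

\begin{proof}[of Theorem~\ref{thm:bw}]
Suppose first that $w$ is known, and assume $m\ge1$. Start with the initial
system. While there are more than $p$ tables, do the following.
\begin{enumerate}
\item Take a full group, say that of $S$. Collect its pieces one by one until
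their union $B$ has more than $3^{|S|}$ tables. Since $\partial B\subseteq S$,
the set $B$ is heavy, and $|B|\le3^w+p\le2p$.
\item Find a tight $A\subseteq B$ by Lemma~\ref{lem:tight} and merge it by
Lemma~\ref{lem:table}.
\end{enumerate}
The new scope has at most $w$ vertices. The system stays narrow by
Lemma~\ref{lem:safe}, so a full group always exists by Lemma~\ref{lem:pieces}.
At the end we merge all remaining tables by Lemma~\ref{lem:table}. The resulting
table has empty scope, and its only entry is the optimum. With every computed
entry we store a labeling attaining the minimum. Tracing these back gives an
optimal labeling, and so a minimum $L$-cut by Lemma~\ref{lem:label}.

There are at most $m$ merges, so it remains to account for the groups. We list
the pieces of the initial system by Lemma~\ref{lem:pieces}, storing each when it
is found from its first table. Whether $P$ is a piece depends only on the scopes
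in $P$ and on $\partial P$. So a merge of $A$ does not affect the pieces
disjoint from $A$. We delete the pieces meeting $A$, using pointers from their
tables, and list those containing $f_A$. Altogether this takes at most $2m$
cheap listings, and each piece is inserted and deleted at most once.

Each group keeps a doubly linked list of its pieces and their total size, and
the full groups form one more such list. We reach the group of a sorted set $S$
in time $O(w)$ through a trie. Its child pointers are kept in an array indexed
by a trie node and a vertex. This array has a number of addresses quadratic in
$n$, but it needs no initialization~\cite[Exercise~2.12]{AHU}. The total time is
therefore $(4^{w^2}+L^{4w})\,w^{O(w)}(n+m)$.

If $w$ is unknown, we try the values $2,3,\dots$ in turn. We give up a run when
there is no full group or the search in Lemma~\ref{lem:table} fails. The time
bound of a run does not depend on narrowness. Any completed run is correct,
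because all merges preserve the optimum. The run with the value $w$ cannot fail,
so we lose a factor of at most $w$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
A graph of tree-width $k$ has $m\le kn$. If $L=1$ or $G$ is a forest, then there
is at most one $s$--$t$ path with at most $L$ edges. We look for it in linear
time and, if it exists, cut one of its edges.

Let $k,L\ge2$. By Proposition~\ref{prop:widths}, Theorem~\ref{thm:bw} applies
with $w=2$ if $k=2$, and with $w=k+1$ if $k\ge3$. In both cases $4w\le2k^2$ and
$4^{w^2}\le4^{2k+1}L^{2k^2}$. So the running time is
$L^{2k^2}\cdot k^{O(k)}\cdot n$, and $k^{O(k)}=O(2^{k^2})$.\qed
\end{proof}

\section{Hardness of the $L$-bounded cut}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard} by a reduction from
{\sc Clique}, which is $\W[1]$-hard parameterized by the size of the
clique~\cite{DF}. By Lemma~\ref{lem:label} we may count stretched edges instead
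of cut edges.

\subsection{Basic gadget}

The gadget tests whether the difference of two labels lies in a prescribed set.

\begin{definition}
Let $D=\{d_1<\dots<d_q\}\subseteq\{2,\dots,L+1\}$ be nonempty, and put
$d_{q+1}=L+2$. A \emph{$D$-bundle} between $u$ and $v$ consists of internally
disjoint $u$--$v$ paths, namely $d_{i+1}-d_i$ paths of length $d_i$ for each
$i\le q$.
\end{definition}

\begin{lemma}\label{lem:bundle}
Fix the labels of $u$ and $v$ and let $d=|x(u)-x(v)|$. The least possible number
of stretched edges in a $D$-bundle is at least $d-\min D$, with equality if and
only if $d\in D$.
\end{lemma}
\begin{proof}
A path shorter than $d$ needs exactly one stretched edge, and the other paths
need none. Let $j$ be the least index with $d_j\ge d$. The number of paths
shorter than $d$ is $\sum_{i<j}(d_{i+1}-d_i)=d_j-d_1$, and $d_j=d$ exactly when
$d\in D$.\qed
\end{proof}

\subsection{Reduction}

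\begin{proof}[of Theorem~\ref{thm:hard}]
We are given $h\ge2$ and a graph $H$ on $\{1,\dots,N\}$ with at least one edge.
As is common in such reductions, we encode the vertices by numbers with distinct
differences. Let $r(a)=Na^2+a$. For $a<b$, division of $r(b)-r(a)$ by $N$ has
remainder $b-a$ and quotient $b^2-a^2$. So this difference determines $a$ and
$b$. Put $L=r(N)+1$ and
\begin{gather*}
R=\{r(a)\colon 1\le a\le N\},\qquad R'=\{L+1-r(a)\colon 1\le a\le N\},\\
\Delta=\{r(b)-r(a)\colon a<b,\ ab\in E(H)\}.
\end{gather*}
Take vertices $s,t,v_1,\dots,v_h$. For each pair $i<j$ add three new bundles: an
$R$-bundle between $s$ and $v_i$, a $\Delta$-bundle between $v_i$ and $v_j$, and
an $R'$-bundle between $v_j$ and $t$. The resulting graph $G$ has polynomial
size. Deleting $s,t,v_1,\dots,v_h$ leaves disjoint paths, so $G$ has feedback
vertex number at most $h+2$ and path-width at most $h+3$.

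Let $\mu=\min R+\min\Delta+\min R'$, and give each $v_i$ a label $x_i$. By
Lemma~\ref{lem:bundle}, the least number of stretched edges in the bundles of a
pair $i<j$ is at least
\[
x_i+|x_j-x_i|+(L+1-x_j)-\mu\ \ge\ L+1-\mu .
\]
It equals $L+1-\mu$ if and only if $x_i,x_j\in R$ and $x_j-x_i\in\Delta$. This
means that $x_i=r(a)$ and $x_j=r(b)$ for an edge $ab$ of $H$ with $a<b$. Hence
$G$ has an $L$-cut of size at most $\binom h2(L+1-\mu)$ if and only if $H$ has a
clique of size $h$.\qed
\end{proof}

\section{Conclusions}

The algorithm uses the cut problem only through Lemma~\ref{lem:label}. It
therefore also handles edges with a nonnegative integer cost $c$ and a positive
integer length $\ell$. The table of such an edge $uv$ has value $c$ if
$|x(u)-x(v)|>\ell$ and $0$ otherwise. The term $4^{w^2}$ in
Theorem~\ref{thm:bw} comes from the exhaustive searches. We do not know whether
it can be lowered to $2^{O(w)}$, as it can with the algorithm of~\cite{Kor21},
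by an equally short argument.

\end{document}
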